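\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[An elementary proof of a formula for Morse-type integrals]{An elementary proof of the Ko\l odziej--Tosatti formula for Morse-type integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Ko\l odziej and Tosatti on Morse-type integrals in nef classes on compact Hermitian manifolds. It treats both cases of the theorem at once, solves no Monge-Amp\`ere equation, and quotes no regularity theorem for envelopes.
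\end{abstract}

\maketitle

\section{Introduction}
Throughout, $X$ is a compact complex manifold of dimension $n$, $\omega$ is a Hermitian metric on it, and $dd^c=\sqrt{-1}\de\db$. The Bott-Chern class $[\alpha]$ of a smooth closed real $(1,1)$ form is {\em semipositive} if $\alpha+dd^ch\geq0$ for some smooth function $h$. It is {\em nef} if for each $\ve>0$ some smooth $h_\ve$ satisfies $\alpha+\ve\omega+dd^ch_\ve\geq 0$. We write $X(\theta,0)$ for the set where a real $(1,1)$ form $\theta$ is semipositive.

Demailly \cite{De} proposed that the volume of a class is the infimum of the Morse integrals $\int_{X(\beta,0)}\beta^n$ over its smooth representatives $\beta$. On K\"ahler manifolds this now follows from work of Tosatti \cite{To26}, see \cite[Corollary 0.5]{LMMQ}. Without the K\"ahler assumption, Ko\l odziej and Tosatti formulated the following version.

\begin{conjecture}[\cite{KT}]\label{con}
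Every nef class $[\alpha]$ on $X$ satisfies
\begin{equation}\label{goal}
\int_X \alpha^n=\inf_{u\in C^\infty(X,\mathbb{R})}\int_{X(\alpha+dd^c u,0)}(\alpha+dd^c u)^n.
\end{equation}
\end{conjecture}

The purpose of this note is to give a simpler proof of their main result.

\begin{theorem}[\cite{KT}]\label{main}
Formula \eqref{goal} is true for a nef class $[\alpha]$ in each of the following cases:
\begin{itemize}
\item[(a)] $[\alpha]$ is semipositive;
\item[(b)] $\omega$ can be chosen so that $\de\db\omega=0$ and $\de\db(\omega^2)=0$.
\end{itemize}
In particular it is true for all nef classes on surfaces.
\end{theorem}

The proof in \cite{KT} rests on the global $C^{1,1}$ regularity of envelopes, which Chu-Zhou \cite{CZ} derive from a priori estimates for Monge-Amp\`ere equations. It also uses the Hermitian Dirichlet problem \cite{KN} and, in case (a), an inductive estimate of mixed masses. Zhang \cite{Zh} extended the envelope argument to manifolds with the bounded mass property, again using \cite{CZ}. The general results of Guedj-Lu on Monge-Amp\`ere measures of envelopes \cite[Theorem 2.3]{GL} are deduced from \cite{CZ} as well.

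We use none of these results. The idea is that global regularity is not needed. Starting from the function $0$, we take envelopes in finitely many coordinate polydiscs, in cyclic order. Each step makes the function $C^{1,1}$ on one open set, where its Monge-Amp\`ere measure is bounded by a pointwise argument. The next step may destroy this regularity, but the sequence decreases and every open set is visited infinitely often, so the bound passes to the limit. Apart from basic properties of psh and concave functions, we need only Rademacher's theorem and the continuity of the Monge-Amp\`ere operator along decreasing sequences.

The ingredients have well-known origins. Estimating second differences by means of automorphisms is the device of Bedford-Taylor \cite{BT76}, used with a Hermitian background form in \cite{ZZ}. The bump construction is that of Perron's method \cite{CIL}, and the cyclic iteration is modelled on Schwarz's alternating method. Envelopes of supersolutions appear in \cite{EGZ} and in \cite{GLZ}, where equations are solved by taking infima of supersolutions. Our contribution is to combine these devices so that the regularity theory can be dispensed with.

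\section{Proof of the main result}
If a real $(1,1)$ form $\theta$ has eigenvalues $\lambda_j$ with respect to $\omega$, put
$$\theta_+^n=\prod_{j=1}^n\max(\lambda_j,0)\ \omega^n.$$
This is continuous and nondecreasing in $\theta$, and $\int_X\theta^n_+=\int_{X(\theta,0)}\theta^n$.

A function $\vp$ is {\em $\theta$-psh} if it is quasi-psh (locally psh plus smooth) and $\theta+dd^c\vp\geq0$. Equivalently, $\vp+f$ is psh for each local smooth $f$ with $dd^cf\geq\theta$. So the usual rules for maxima, regularized suprema and decreasing limits apply, whether or not $\theta$ is closed. For locally bounded quasi-psh $\vp$ one sets $(dd^c\vp)^k=dd^c(\vp\,(dd^c\vp)^{k-1})$ and defines the measure $(\theta+dd^c\vp)^n$ by the binomial formula. We quote the following form of \cite[Theorem 2.1]{BT82}, which reduces to the psh case by adding $A|z|^2$ locally.
\begin{itemize}
\item[(BT)] If $\theta$-psh functions $\vp_j$ on an open set decrease to a locally bounded function $\vp$, then $(\theta+dd^c\vp_j)^n\to(\theta+dd^c\vp)^n$ weakly.
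\end{itemize}
For $\vp\in C^{1,1}$, mollification shows that $(\theta+dd^c\vp)^n$ is the pointwise product, defined almost everywhere.

Suppose that $\theta$ satisfies
\begin{equation}\label{cond}
\de\db\theta=0,\qquad \de\theta\wedge\db\theta=0.
\end{equation}
Then $\de\db(\theta^k)=k\theta^{k-1}\wedge\de\db\theta+k(k-1)\theta^{k-2}\wedge\de\theta\wedge\db\theta=0$ for all $k$. Expanding and integrating by parts once in each term gives
\begin{equation}\label{stokes}
\int_X(\theta+dd^c\vp)^n=\int_X\theta^n\quad\text{for all bounded quasi-psh }\vp.
\end{equation}

To handle the two cases together, set $\eta=0$ in case (a) and $\eta=\omega$ in case (b). Then $\eta$ satisfies \eqref{cond}, by the formula above with $k=2$. Hence so does $\ve\eta$ plus any closed form. In both cases, for every $\ve>0$ there is a smooth $h_\ve$ with
$$\alpha+\ve\eta+dd^ch_\ve\geq0.$$
One inequality in \eqref{goal} follows at once, as in \cite{KT}.

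\begin{proposition}\label{easy}
Under (a) or (b), the infimum in \eqref{goal} is at most $\int_X\alpha^n$.
\end{proposition}
\begin{proof}
By monotonicity and \eqref{stokes},
$$\int_X(\alpha+dd^ch_\ve)^n_+\leq\int_X(\alpha+\ve\eta+dd^ch_\ve)^n=\int_X(\alpha+\ve\eta)^n,$$
and we let $\ve\to0$.
\end{proof}

For the other inequality we fix a smooth real $(1,1)$ form $\theta$. We call $x$ a {\em nondegenerate point} of a function $u$ if there is a smooth function $q$ near $x$ with
$$q\leq u,\qquad q(x)=u(x),\qquad (\theta+dd^cq)(x)>0.$$
A function is {\em semiconcave} if in local coordinates it is locally the sum of a concave function and a smooth one. This property is independent of the coordinates, holds for $C^{1,1}$ functions, and is preserved by finite minima.

\begin{proposition}\label{local}
Let $D\subset\mathbb{C}^n$ be the unit polydisc, with $\theta$ smooth and $g$ semiconcave near $\overline D$. Then
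$$w=\sup\{\psi\ |\ \psi\text{ is $\theta$-psh on }D,\ \psi\leq g\}$$
is $\theta$-psh and locally $C^{1,1}$ on $D$, and has no nondegenerate point in $\{w<g\}$.
\end{proposition}
\begin{proof}
The function $A|z|^2-A'$ is a competitor for suitable constants, so $w$ is bounded. Since $g$ is continuous, the upper regularization of $w$ is a competitor too. Thus $w$ is $\theta$-psh.

For $a\in D$ let $T_a$ be the automorphism of $D$ with components $(z_j+a_j)/(1+\bar a_jz_j)$. For $x$ in a compact set $K\subset D$ and small $b\in\mathbb{C}^n$, put $S_b=T_{x+b}\circ T_{-x}$. Then $S_0=\mathrm{id}$, $S_b(x)=x+b$, and $S_b(z)$ is smooth in $(x,b,z)$ up to $z\in\overline D$. By Taylor's formula in $b$, uniformly for $x\in K$ and $z\in D$,
$$S_{\pm b}(z)-z=O(|b|),\qquad S_b(z)+S_{-b}(z)-2z=O(|b|^2),$$
and $S_b^*\theta+S_{-b}^*\theta-2\theta=O(|b|^2)$. By semiconcavity, $g(y)\leq g(z)+p_z\cdot(y-z)+O(|y-z|^2)$ on $D$, with bounded real covectors $p_z$. So there is a constant $C$ such that
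$$g\circ S_b+g\circ S_{-b}\leq 2g+C|b|^2,\qquad S_b^*\theta+S_{-b}^*\theta\leq2\theta+C|b|^2dd^c|z|^2.$$
As $|z|^2<n$ on $D$, it follows that
$$\tfrac12(w\circ S_b+w\circ S_{-b})+C|b|^2(|z|^2-n-1)$$
is a competitor, hence at most $w$. At $z=x$ this gives
$$w(x+b)+w(x-b)-2w(x)\leq 2(n+1)C|b|^2.$$
The real Hessians of the mollifications of $w$ are therefore locally uniformly bounded above. Their traces are bounded below because $w$ is $\theta$-psh. So these Hessians are locally uniformly bounded, and $w$ is locally $C^{1,1}$.

Finally, suppose that $x$ is a nondegenerate point of $w$, with test function $q$, and that $w(x)<g(x)$. For small $\delta,r>0$ the function $\tilde q=q+\delta(r^2-2|z-x|^2)$ is $\theta$-psh and less than $g$ on the ball $B(x,r)$, and less than $w$ near its boundary. Replacing $w$ by $\max(w,\tilde q)$ on this ball gives a competitor that exceeds $w$ at $x$, a contradiction.
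\end{proof}

\begin{proposition}\label{global}
If $X$ carries a bounded $\theta$-psh function $h$, then it carries a bounded $\theta$-psh function $\vp$ with
$(\theta+dd^c\vp)^n\leq\theta^n_+.$
\end{proposition}
\begin{proof}
We may assume $h\leq0$. Let $\mathcal S$ be the set of semiconcave functions $u$ on $X$ such that $h\leq u\leq0$ and $u$ vanishes at all of its nondegenerate points. Clearly $0\in\mathcal S$. Choose unit coordinate polydiscs $D_1,\dots,D_N$, each relatively compact in its chart, such that the half-size polydiscs $U_i=\frac12D_i$ cover $X$.\\

{\bf Claim. }For every $u\in\mathcal S$ and every $i$ there is $u'\in\mathcal S$ with $u'\leq u$ which is $\theta$-psh and $C^{1,1}$ on $U_i$.\\

Take a smooth convex function $\rho\geq0$ on $\mathbb{C}^n$ which vanishes on $U_i$ and is so large near $\de D_i$ that $h+\rho>0$ there. Let $w$ be the envelope of Proposition \ref{local} for $g=u+\rho$, and set
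$$u'=\min(u,w)\ \text{ on }D_i,\qquad u'=u\ \text{ elsewhere}.$$
Since $h+\rho$ is a competitor, $w\geq h+\rho$. Hence $h\leq u'\leq u$, and $u'=u$ near $\de D_i$, so $u'$ is semiconcave on $X$. On $U_i$ we have $w\leq g=u$, so $u'=w$ is $\theta$-psh and $C^{1,1}$ there. Let $x$ be a nondegenerate point of $u'$. If $u'(x)<u(x)$, then $x$ is a nondegenerate point of $w$ with $w(x)<g(x)$, which is impossible. So $u'(x)=u(x)$. Then $x$ is a nondegenerate point of $u$, and $u'(x)=u(x)=0$. This proves the Claim.

Starting from $u_0=0$, obtain $u_k$ from $u_{k-1}$ by applying the Claim with $i\equiv k \pmod N$. The functions $u_k$ decrease to a function $\vp$ with $h\leq\vp\leq0$.

Fix $i$ and let $k\geq1$, $k\equiv i\pmod N$. By Rademacher's theorem applied to its gradient, $u_k$ has a second order Taylor polynomial $p$ at almost every $x\in U_i$, and $\theta+dd^cp\geq0$ at $x$. If this form is not positive definite, its $n$-th power is zero. If it is positive definite, then $q=p-\delta|z-x|^2$ with small $\delta>0$ shows that $x$ is a nondegenerate point of $u_k$. In that case $u_k(x)=0$ is the maximum of $u_k$, so $0<\theta+dd^cp\leq\theta$ at $x$. We conclude that
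$$(\theta+dd^cu_k)^n\leq\theta^n_+\quad\text{on }U_i.$$
Let $k\to\infty$ in this residue class. Then $\vp$ is $\theta$-psh on $U_i$, and by (BT) it satisfies the same inequality there. The sets $U_i$ cover $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be smooth, let $\ve>0$, and put $\theta=\alpha+\ve\eta+dd^cu$. This form satisfies \eqref{cond}, and $h_\ve-u$ is a bounded $\theta$-psh function. With $\vp$ as in Proposition \ref{global}, two applications of \eqref{stokes} give
$$\int_X(\alpha+\ve\eta)^n=\int_X\theta^n=\int_X(\theta+dd^c\vp)^n\leq\int_X(\alpha+\ve\eta+dd^cu)^n_+.$$
Letting $\ve\to0$ we obtain
\begin{equation}\label{half}
\int_X\alpha^n\leq\int_X(\alpha+dd^cu)^n_+,
\end{equation}
which together with Proposition \ref{easy} proves \eqref{goal}. A surface admits a metric with $\de\db\omega=0$ by Gauduchon's theorem \cite{Ga}, and $\de\db(\omega^2)=0$ for degree reasons, so (b) applies to it.
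\end{proof}

\begin{remark}
If one is willing to quote an existence theorem, Propositions \ref{local} and \ref{global} can be replaced by a few lines based on Berman's approximation scheme \cite{Be}. What we used is that $\int_X\theta^n\leq\int_X\theta^n_+$ when \eqref{cond} holds and $\theta+dd^ch\geq0$ for some smooth $h\leq0$. Fix a smooth volume form $\Omega>\theta^n_+$. For small $t>0$, Cherrier's theorem \cite{Ch}, applied to the metric $\theta+t\omega+dd^ch$, gives a smooth $\vp_t$ with
$$\theta+t\omega+dd^c\vp_t>0,\qquad(\theta+t\omega+dd^c\vp_t)^n=e^{\vp_t/t}\Omega.$$
At a maximum of $\vp_t$ the left side of the equation is at most $(\theta+t\omega)^n_+\leq\Omega$. At a minimum of $\vp_t-h$ it is at least $t^n\omega^n$. Hence $h+t\log(t^n/C)\leq\vp_t\leq0$. The Chern-Levine-Nirenberg inequality then bounds the masses of the forms $(dd^c\vp_t)^k$ uniformly, and \eqref{stokes} gives
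$$\int_X\Omega\geq\int_X(\theta+t\omega+dd^c\vp_t)^n=\int_X\theta^n+O(t).$$
Now let $t\to0$ and take the infimum over $\Omega$.
\end{remark}

\section{An application}
Tosatti \cite{To} observed that \eqref{half} bounds from below the normalizing constants of Hermitian Monge-Amp\`ere equations; see also \cite[Section 3]{KT}. Since Proposition \ref{global} does not require $h$ to be smooth, our proof gives this bound for classes with bounded potentials as well as semipositive ones.

\begin{proposition}
Let $\alpha$ be a smooth closed real $(1,1)$ form admitting a bounded $\alpha$-psh function $h$, and let $\Omega$ be a volume form of total mass $1$. If $\ve>0$, $u$ is smooth, and
$$\alpha+\ve\omega+dd^cu>0,\qquad(\alpha+\ve\omega+dd^cu)^n=c\,\Omega$$
for a constant $c$, then $c\geq\int_X\alpha^n$.
\end{proposition}
\begin{proof}
The form $\theta=\alpha+dd^cu$ is closed and $h-u$ is $\theta$-psh. By \eqref{stokes} and Proposition \ref{global},
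$$\int_X\alpha^n\leq\int_X\theta^n_+\leq\int_X(\theta+\ve\omega)^n=c.\qedhere$$
\end{proof}

\end{document}
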